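\documentclass[10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\SSI}{S\textsuperscript{2}I}
\renewcommand{\labelenumi}{\textit{\roman{enumi}.}}

\title{A Tailed Tent Map Chaotic Circuit Exploiting\\ Shuffled Unit Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In discrete time chaotic circuits, uniform statistics are normally bought
with accurate, hence slow, map and memory blocks. Here, an inaccurate Tailed
Tent Map loop is followed by a leaky integrator and by a tracking quantizer
whose $m$ unit elements are shuffled. With up to 15\% slope loss in the loop,
5\% element mismatch and no calibration, the output distribution is proved to
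be flat, away from its edges, to within $Ce^{-cm}$. The settling time of the
loop thus ceases to depend on the required accuracy. By contrast, a directly
read loop has an error of first order in its inaccuracies, and without
shuffling the worst-case error cannot fall faster than $m^{-3}$. All results
are analytical and refer to a behavioural model.
\end{abstract}

\section{Introduction}

Noise generation, stochastic neural models and EMI reduction call for analog
samples with a uniform probability density function (PDF). A compact source
of such samples is a one-dimensional map closed in a loop with an analog
memory. The Tailed Tent Map (TTM) \cite{ttm} keeps this loop chaotic under
implementation errors, but its statistics still suffer from them, especially
from signal dependent sample-and-hold errors \cite{sh}. Callegari, Rovatti
and Setti \cite{src} coupled the TTM with an \SSI\ memory and reached 5\,MHz
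in simulation. That figure is set by the settling of the map circuit, whose
mirrors must be large in order to match.

Later work has introduced loops based on A/D converter stages \cite{adc},
which reach 100\,Mbit/s \cite{fast}, other robust maps \cite{zigzag}, and
feedback tuning \cite{tune}. These designs aim at random \emph{bits}, whose
residual defects can be removed digitally. When the analog state is itself
the output, signal dependent errors affect its distribution at first order,
whatever the map (Proposition~\ref{prop:lower}). Accuracy must then be paid
for in matching and in settling time.

Another route is reduction modulo a fixed step. Modulo sums improve
uniformity \cite{deng} and have been used in analog VLSI \cite{cauw}. The
residue of an ideal quantizer is uniform under a known condition on the
characteristic function of its input \cite{sripad}, and low-pass filtering
makes chaos nearly Gaussian \cite{beck}. However, this route needs equally
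spaced levels. Dynamic element matching \cite{carley,galton} is known to
provide them \emph{on average}, which settles only the first moment of the
level errors.

Here we show that full shuffling removes the mismatch from the distribution
of the residue at \emph{all} orders. We combine this with an exponential
estimate for filtered chaos, which does not require the loop errors to be
small. To our knowledge, neither the all-order cancellation nor the resulting
generator has been reported before.

The system uses a single chaotic loop, one filter, four comparators and $m$
unit elements. A flatness error $\Delta$ is obtained with
$m=O(\log(1/\Delta))$ at fixed device tolerances. In a single-pole model the
loop needs 1.9 time constants per sample for every $\Delta$, against
$\ln(1/\Delta)-O(1)$ for the arrangement of \cite{src}.

\section{Building blocks and their interconnection}

The signal path consists of a chaotic loop, a leaky integrator and a
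quantizer whose residue is the output:
\begin{equation}\label{eq:sys}
x_{n+1}=M(x_n),\qquad
z_n=Z+\lambda(z_{n-1}-Z)+g(x_n),\qquad
y_n=z_n-S_{j_n}(\sigma_n).
\end{equation}
Here $Z$ is a bias and $S_j(\sigma)$ is the sum of the first $j$ unit
elements in the order $\sigma$. Currents are normalized to the mean of the
elements actually fabricated.

We call a random variable $y$ \emph{$(\kappa,\Delta)$-flat} on a window $W$ if
\[
\bigl|\Pr(y\in A)-\kappa|A|\bigr|\le\Delta
\qquad\text{for every interval }A\subset W .
\]
Thus $\Delta$ measures the nonlinearity of the cumulative distribution, and a
histogram with bin width $h$ has ripple at most $\Delta/h$ around the plateau
$\kappa$.

\subsection{The nonlinear loop}

The map $M:I\to I$ is the one really implemented on the compact interval $I$,
including mismatch, memory errors and incomplete settling. The readout $g$
includes the errors of the output mirror. We take $g$ Lipschitz with
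$|g|\le1/2$, and call the loop \emph{admissible} if it has three properties:
\begin{enumerate}
\item \textbf{expansion}: $M$ has finitely many monotone branches, each $C^2$
up to its endpoints, and $\inf|(M^k)'|>1$ for some $k$;
\item \textbf{covering}: every subinterval is mapped onto $I$, up to finitely
many points, by some iterate;
\item \textbf{a non-degenerate readout}: $g$ has different averages on two
periodic orbits that avoid the branch endpoints.
\end{enumerate}
Under the first two, $M$ has a unique invariant density $f$. This density has
bounded variation, is bounded away from zero, and makes $M$ mixing
(\cite{ly,liv}, applied to an expanding iterate). It need not be close to
uniform. A TTM remains admissible under large errors.

\begin{proposition}\label{prop:ttm}
Let $M$ be a continuous map of $I=[x_-,x_+]$ into itself, increasing on
$[x_-,x_c]$, decreasing on $[x_c,x_t]$ and on the (possibly absent) tail
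$[x_t,x_+]$, and $C^2$ on each piece. Let $M(x_c)=x_+$ and $M(x_+)=x_-$.
Suppose that $|M'|\ge1.7$ off the tail, $|M'|\ge0.85$ on it, and
\[
M(x_t)<x_c,\qquad M^2(x_t)<x_c .
\]
If $g$ is $C^1$ with $0<\max g'<1.7\min g'$, the loop is admissible.
\end{proposition}

\begin{proof}
The tail is mapped into the first branch, so $|(M^2)'|\ge1.7\cdot0.85>1$.
There is a fixed point $x_f\in(x_c,x_t)$, and $M(x_-)\le M^2(x_t)<x_c$.

Let $Q_n$ be the images of a closed subinterval, and suppose that none
contains $x_f$. Call $Q_n$ of type R if it lies to the right of $x_f$, of
type F if it contains $x_c$, and of type L otherwise. The next step
multiplies its length by at least $0.85$, $0.85$ and $1.7$, respectively.
Type R is never followed by R. Type F is followed by R and then by an
interval containing $x_-$. The latter is of type L, since otherwise its image
would contain $[M(x_-),x_+]\ni x_f$. Hence any four consecutive steps include
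an L and multiply the length by at least $1.7\cdot0.85^3>1$, which cannot go
on forever.

So $x_f\in Q_n$ for all large $n$. Expansion then forces some $Q_n$ to
contain $x_c$ or $x_t$, and in the second case $Q_{n+1}$ contains $x_c$. The
successive images of $[x_c,x_f]$ contain $[x_f,x_+]$, $[x_-,x_c]$,
$[x_c,x_+]$ and $I$. This proves covering.

Finally, take $v\in(x_f,x_t)$ with $M(v)=x_c$. Since $M^2(v)>v$ and
$M^2(x_t)<x_t$, there is a 2-cycle $\{v_1,v_2\}$ with $v<v_2<x_t$ and
$x_-<v_1<x_c$. It satisfies $x_f-v_1=M(x_f)-M(v_2)\ge1.7(v_2-x_f)$. Therefore
$g(x_f)-g(v_1)>g(v_2)-g(x_f)$, and the averages of $g$ on $\{x_f\}$ and on
$\{v_1,v_2\}$ differ.
\end{proof}

For instance, the reference currents of \cite{src} give the normalized map
\[
M_0(x)=\tfrac12-2\bigl|x+\tfrac1{40}\bigr|+\max\bigl(x-\tfrac9{20},0\bigr).
\]
A slope error as modelled in \cite{sh} turns it into $M=\gamma M_0$. For
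$0.85\le\gamma\le1$ the interval $[M(\gamma/2),\gamma/2]$ is invariant,
$x_c=-1/40$ and $x_t=\min(9/20,\gamma/2)$. Moreover $M(x_t)\le-0.34$ and
$M^2(x_t)<-0.11$, so the proposition applies.

\subsection{The leaky memory element}

The second block is a first-order low-pass filter, such as a passive RC
section, with $\lambda=1-1/N$ and $N\ge2$. In steady state $(x_n)$ is a
stationary two-sided orbit with marginal density $f$, and
\begin{equation}\label{eq:z}
z_n=Z+\sum_{k\ge0}\lambda^k g(x_{n-k}),\qquad
|z_n-Z|\le N/2,\qquad |z_n-z_{n-1}|\le1 .
\end{equation}
Let $\varphi(\omega)=\E e^{i\omega z_n}$. The filter suppresses $\varphi$ at
all frequencies away from zero. The proof adapts the twisted transfer
operator method used for local limit theorems \cite{re} to a slowly swept
frequency.

\begin{lemma}\label{lem:filter}
For an admissible loop there are $C_0,c_0>0$, depending only on $M$ and $g$,
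such that $|\varphi(\omega)|\le C_0e^{-c_0N}$ for all $|\omega|\ge1$ and
$N\ge2$.
\end{lemma}

\begin{proof}
Let $P$ be the Perron--Frobenius operator of $M$ and put
$L_su=P(e^{isg}u)$. These operators do not increase the $L^1$ norm. We let
them act on the space BV with norm $\|u\|=\Var u+\|u\|_1$. By \eqref{eq:z},
\begin{equation}\label{eq:prod}
\varphi(\omega)=e^{i\omega Z}\lim_{n\to\infty}
\int L_\omega L_{\lambda\omega}\cdots L_{\lambda^n\omega}f .
\end{equation}

The Lasota--Yorke inequality \cite{ly} gives $k\ge1$, $\alpha<1$ and $D$ with
$\Var P^ku\le\alpha\sum_Q\Var_Q u+D\|u\|_1$, where $Q$ runs over the open
branches of $M^k$. A product of $k$ operators $L_s$ with parameters in
$[-1,1]$ has the form $u\mapsto P^k(e^{i\Phi}u)$, with $\Phi$ uniformly
Lipschitz on each branch. Hence
\[
\Var(L_{s_1}\cdots L_{s_k}u)\le\alpha\Var u+D'\|u\|_1
\qquad(|s_1|,\dots,|s_k|\le1).
\]
By iteration, all finite products with parameters in $[-1,1]$ have BV norm at
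most some $C_1$. Since BV embeds compactly in $L^1$, Hennion's theorem
\cite{hen} shows that each such $L_s$ has essential spectral radius below
one. So either its spectral radius is below one, or it has an eigenvalue of
modulus one.

Let $\bar g\ne\bar g'$ be the averages on the two periodic orbits, let $\ell$
be twice the product of their periods, and set $s=1/\ell$. Suppose that
$L_su=\vartheta u$ with $|\vartheta|=1$ and $u\neq0$. Then $|u|\le P|u|$, and
the two sides have equal integrals, so $|u|$ is a multiple of $f$. We may
write $u=\chi f$ with $|\chi|=1$ and $\chi\in\mathrm{BV}$. Multiplying the
eigenvalue equation by $\overline{\vartheta\chi}$ and integrating gives
$\int\overline{\vartheta\,\chi\circ M}\;e^{isg}\chi f=1$. Thus
$e^{isg}\chi=\vartheta\,\chi\circ M$ almost everywhere.

Iterate this identity $\ell$ times and let the argument tend from the right
to a point of either periodic orbit. There $M^\ell$ is continuous and
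increasing and fixes the point, while $\chi$ has a right limit of modulus
one. We obtain $e^{i\bar g}=\vartheta^\ell=e^{i\bar g'}$. This contradicts
$0<|\bar g-\bar g'|\le1$.

Therefore $\|L_s^{n_0}\|\le1/4$ for some $n_0$. The operators depend norm
continuously on their parameter. So there is $a\in(0,1)$ such that every
product of $n_0$ of them with parameters in $[as,s]$ has norm at most $1/2$.

For $\omega\ge1$, the sequence $\omega,\lambda\omega,\lambda^2\omega,\dots$
has at least $\frac N2\ln(1/a)-1$ consecutive terms in $[as,s]$, because
$\ln(1/\lambda)\le2/N$. Read \eqref{eq:prod} from right to left. The factors
with parameter below $as$ leave a function of norm at most $C_1\|f\|$. Those
in $[as,s]$ halve the norm every $n_0$ steps, and an incomplete group costs
at most $C_1$. The remaining factors do not increase the $L^1$ norm. This
gives the bound, and negative $\omega$ follow by conjugation.
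\end{proof}

\subsection{The shuffled quantizer}

The quantizer has elements $b_l=1+d_l$, $l=1,\dots,m$, with $\sum_ld_l=0$ and
$|d_l|\le\varepsilon\le1/20$. The mismatch pattern is fixed and arbitrary.
For a uniformly distributed permutation $\sigma$, the levels are
\[
S_j=b_{\sigma(1)}+\dots+b_{\sigma(j)}=j+X_j,\qquad j=0,\dots,m .
\]

Let $B_q$ be the $q$-fold convolution of the indicator of $[-1/2,1/2]$. For
an integer $p\ge1$, put $B=B_{2p+2}$. This spline is $C^{2p}$ and is
supported in $[-p-1,p+1]$. We use the standard identities \cite{sch}
\begin{equation}\label{eq:spline}
B^{(r)}(x)=\sum_{i=0}^r(-1)^i\binom riB_{2p+2-r}\bigl(x+\tfrac r2-i\bigr)
\quad(r\le2p),\qquad
\sum_{k\in\mathbb Z}B_q(x-k)=1\quad(q\ge2).
\end{equation}
The next lemma is the all-order cancellation on which the design rests.

\begin{lemma}\label{lem:comb}
Let $m\ge2p+2$ and $U(x)=\sum_{j=0}^m\E B(x-S_j)$. There is a constant
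$\kappa$ with $|\kappa-1|\le\varepsilon^2/(1-\varepsilon)$ such that
\[
|U(x)-\kappa|\le(m+1)\frac{(m\varepsilon^2)^p}{p!}
\qquad\text{for }p+1\le x\le m-p-1 .
\]
\end{lemma}

\begin{proof}
Any $k$ given elements are all among the first $j$ with probability
$(j)_k/(m)_k$, where $(j)_k=j(j-1)\cdots(j-k+1)$. Hence
\[
\mu_r(j):=\E X_j^r=\sum_{l_1,\dots,l_r}d_{l_1}\cdots d_{l_r}\,
\frac{(j)_k}{(m)_k},
\]
where $k$ is the number of distinct indices in each term. So $\mu_r$ is a
\emph{polynomial in $j$ of degree at most $r$}. Its coefficient $a_r$ of
$j^r$ is the average of $d_{l_1}\cdots d_{l_r}$ over distinct indices. Thus
$a_0=1$, $a_1=0$ and $|a_r|\le\varepsilon^r$.

By \eqref{eq:spline}, $|B^{(2p)}|\le4^p$. Taylor's formula gives
\[
\E B(x-S_j)=\sum_{r=0}^{2p-1}\frac{(-1)^r}{r!}\mu_r(j)B^{(r)}(x-j)+R_j,
\qquad |R_j|\le\frac{4^p\mu_{2p}(j)}{(2p)!}.
\]
For $x$ in the stated range, $B^{(r)}(x-j)=0$ when $j<0$ or $j>m$. The sum
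over $j$ may therefore be extended to $\mathbb Z$, with $\mu_r$ read as a
polynomial. Its $r$-th difference is the constant $r!\,a_r$, so
\eqref{eq:spline} yields
\[
\sum_{j\in\mathbb Z}\mu_r(j)B^{(r)}(x-j)
=\sum_{k\in\mathbb Z}\Bigl[\sum_{i=0}^r(-1)^i\binom ri\mu_r(k-i)\Bigr]
B_{2p+2-r}\bigl(x+\tfrac r2-k\bigr)=r!\,a_r .
\]
The Taylor polynomials thus add up to $\kappa=\sum_{r<2p}(-1)^ra_r$, which
does not depend on $x$.

It remains to bound $R_j$. Since $\sum d_l=0$, the variable $X_j$ is, up to
sign, a sum of at most $m/2$ of the $d_l$ drawn without replacement. The mean
of a convex function of this sum does not decrease if the draws are made with
replacement \cite[Theorem~4]{hoef}. Nor does it decrease if each centered
draw is then replaced by $\pm\varepsilon$ with equal probabilities. The even
moments of a sum of random signs are at most the Gaussian ones, so
\[
\mu_{2p}(j)\le\frac{(2p)!}{2^pp!}\Bigl(\frac{m\varepsilon^2}2\Bigr)^p,
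\qquad |R_j|\le\frac{(m\varepsilon^2)^p}{p!}.\qedhere
\]
\end{proof}

The spline is only a tool, and no circuit has to produce it. It can be traded
for a condition on the characteristic function of the input, which gives a
mismatch-tolerant counterpart of the quantization theorem of \cite{sripad}.

\begin{theorem}\label{thm:quant}
Let $z$ be independent of $\sigma$, with values in $[2p+3,\,m-2p-3]$. Suppose
that $|\E e^{i\omega z}|\le\eta$ for $|\omega|\ge1$, where $0<\eta\le1$. Put
$\nu(A)=\sum_{j=0}^m\Pr(z-S_j\in A)$. Then, for every interval
$A\subset[-1,1]$,
\begin{equation}\label{eq:quant}
\bigl|\nu(A)-\kappa|A|\bigr|\le(m+1)
\Bigl[\frac{3(8m\varepsilon^2)^p}{p!}+3^{-p}
+\eta\Bigl(3+\ln\frac1\eta\Bigr)\Bigr].
\end{equation}
\end{theorem}

\begin{proof}
Let $\delta$ be the unit mass at zero, and define
\[
\rho=\sum_{i=0}^p\binom{p+i}i(\delta-B_2)^{*i},\qquad K=B*\rho .
\]
This uses the maximally flat polynomial familiar from wavelet design
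\cite{daub}. The signed measure $\rho$ has mass one and support in $[-p,p]$.
Its total variation is at most $2^p\binom{2p+1}p\le8^p$.

The Fourier transform of $B_2$ is $\beta=(\sin(\omega/2)/(\omega/2))^2$,
with $0\le\beta\le1$ and $1-\beta\le\omega^2/12$. That of $K$ is
$\hat K=\beta^{p+1}\sum_{i\le p}\binom{p+i}i(1-\beta)^i$. This is the
probability of at least $p+1$ successes in $2p+1$ trials with success
probability $\beta$. Hence $0\le1-\hat K\le1$ everywhere, and
\[
1-\hat K\le\binom{2p+1}{p+1}(1-\beta)^{p+1}\le\frac{3^{-p}}{12}
\qquad\text{for }|\omega|\le1 .
\]

Move the endpoints of $A$ outwards, or inwards, by $\eta/2$, and convolve the
indicator of the resulting (possibly empty) interval with the uniform density
on $[-\eta/2,\eta/2]$. This gives $\psi^-\le\mathbf 1_A\le\psi^+$. Each
$\psi=\psi^\pm$ is nonnegative, is supported in $[-2,2]$ and satisfies
\[
\Bigl|\int\psi-|A|\Bigr|\le\eta,\qquad \int\psi\le3,\qquad
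|\hat\psi(\omega)|\le\min\Bigl(3,\frac2{|\omega|},\frac4{\eta\omega^2}\Bigr).
\]
For any fixed $s$, Fourier inversion, split at $|\omega|=1$, gives
\[
\bigl|\E(\psi-\psi*K)(z-s)\bigr|
\le\frac1{2\pi}\Bigl[\frac{3^{-p}}2+4\eta\Bigl(1+\ln\frac2\eta\Bigr)\Bigr]
\le3^{-p}+\eta\Bigl(2+\ln\frac1\eta\Bigr).
\]
By independence, this applies with $s=S_j$ for each of the $m+1$ levels. The
smooth part is
\[
\sum_{j=0}^m\E(\psi*K)(z-S_j)=\E\int(\psi*\rho)(t)\,U(z-t)\,dt .
\]
Only $|t|\le p+2$ contributes, so $z-t$ lies in the range of
Lemma~\ref{lem:comb}. Since $\|\psi*\rho\|_1\le3\cdot8^p$, the right side is
within $3(m+1)(8m\varepsilon^2)^p/p!$ of $\kappa\int\psi$. Adding the errors
and using $\kappa\eta\le(m+1)\eta$ proves \eqref{eq:quant}.
\end{proof}

\subsection{Interfacing}

Three matters remain: sizing the blocks, selecting the level within one
cycle, and stating what the model asks of the hardware.

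For sizing, take an integer $p\ge2$ and
\begin{equation}\label{eq:size}
m=8p+6,\qquad p\le N\le3p,\qquad|Z-m/2|\le p/2 .
\end{equation}
By \eqref{eq:z}, $z_n$ then stays in $[2p+3,\,m-2p-3]$. Neither the filter
time constant nor the bias has to be accurate.

The order $\sigma_n$ is produced by a digital shuffler. We take it stationary,
ergodic and independent of the loop, with uniform marginal distribution and
\emph{at most one exchange of two elements per cycle}. A random walk by
transpositions is suitable, and so is a cyclic Gray code for permutations
with a random phase.

Because the order changes slowly, the level can be tracked. In cycle $n$,
four comparators with nominal thresholds $\pm1/2$ and $\pm3/2$ observe the
tentative residue $\tilde y_n=z_n-S_{j_{n-1}}(\sigma_n)$. They select a step
$i_n\in\{-2,\dots,2\}$, and $j_n=j_{n-1}+i_n$. Their threshold errors may
depend on signal and history in any way, provided that they do not exceed
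$\xi\le1/20$. Define
\[
w_+=\tfrac12+2\varepsilon+\xi,\qquad w=\tfrac12-3\varepsilon-\xi ,
\]
and assume that the tracker is started with $|y_0|\le w_+$.

\begin{lemma}\label{lem:track}
The tracker never overloads, and $|y_n|\le w_+$ for all $n$. Whenever a
residue $y=z-S_j$ satisfies $|y|\le w_+$, one has $\Pr(y\in A)\le\nu(A)$ for
every interval $A$, with equality if $A\subset(-w,w)$.
\end{lemma}

\begin{proof}
Suppose that $|y_{n-1}|\le w_+\le0.65$. The range of $z$ then gives
$4\le j_{n-1}\le m-4$, so every step is available. One exchange moves a level
by at most $2\varepsilon$, and $z$ moves by at most $1$. Hence
$|\tilde y_n|\le1.75$ and $|\tilde y_n-i_n|\le1/2+\xi$. Switching at most two
elements adds an error of at most $2\varepsilon$, so $|y_n|\le w_+$.

The inequality $\Pr(y\in A)\le\nu(A)$ is a union bound. Levels are at least
$1-\varepsilon$ apart, so every level other than the selected one is at
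distance at least $1-\varepsilon-w_+=w$ from $z$. For $A\subset(-w,w)$, the
event $\{y\in A\}$ is therefore the disjoint union of the events
$\{z-S_j\in A\}$.
\end{proof}

As for the hardware, model \eqref{eq:sys} takes the filter and the summing
node to be linear, and each selected element to deliver a current that does
not depend on the code or on the past. With return-to-zero switching, an
element that settles only to a fixed fraction of its current merely has a
different $b_l$. The loop must be reset between samples, so that it remains
one-dimensional, and it must remain expanding. A splitter dead zone that
flattens the peak of the map is not covered.

\section{System performance and conclusions}

The properties of the blocks combine into the main result.

\begin{theorem}\label{thm:main}
Let the loop be admissible, for instance any TTM loop of
Proposition~\ref{prop:ttm}. There are $C,c>0$, depending only on $M$ and $g$,
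with the following property. For every sizing \eqref{eq:size}, every mismatch
pattern with $\varepsilon\le1/20$ and all comparator errors with
$\xi\le1/20$, the steady-state output lies in $[-w_+,w_+]$ and is
$(\kappa,\Delta)$-flat on $(-w,w)$, with
\[
\Delta=Ce^{-cm},\qquad|\kappa-1|\le\varepsilon^2/(1-\varepsilon).
\]
Moreover there is no overshoot at the edges:
$\Pr(y_n\in A)\le\kappa|A|+\Delta$ for every interval $A$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:filter} and $N\ge p$, Theorem~\ref{thm:quant} applies with
$\eta=\min(1,C_0e^{-c_0p})$. Using $p!\ge(p/e)^p$,
\[
\frac{(8m\varepsilon^2)^p}{p!}
\le(64e\varepsilon^2)^p\Bigl(1+\frac3{4p}\Bigr)^p\le e^{3/4}\,(0.44)^p .
\]
Every term of \eqref{eq:quant} thus decays exponentially in $p=(m-6)/8$.
Lemma~\ref{lem:track} transfers the bound from $\nu$ to the output.
\end{proof}

The loop is mixing and the shuffler is ergodic, so their product is ergodic.
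Since the filter forgets its initial value, the same bounds hold for long-run
frequencies along almost every trajectory. One output is produced per cycle,
and each new sample $g(x_n)$ enters it with full weight.

For comparison, the next statement bounds the error of the loop of
\cite{src}, of any other directly read loop, and of the present system
without its shuffler. Note that $w\ge0.3$.

\begin{proposition}\label{prop:lower}
Let flatness refer to the window $(-0.3,0.3)$.
\begin{enumerate}
\item If a stationary state of $\gamma M_0$, with $0.85\le\gamma<1$, is
$(\kappa,\Delta)$-flat, then $\Delta\ge\kappa(1-\gamma)/12$.
\item Let $x\in[-1/2,1/2]$ be the state of any loop, and let
$H(x)=x+r(1/16-x^2)$, $0<r<1$, be a signal dependent error. If $x$ is
$(\kappa,\Delta)$-flat and $H(x)$ is $(\kappa',\Delta)$-flat, then
$\Delta\ge\kappa'r/48$.
\item Let the elements be used in a fixed order, with $|y|\le w_+$, and let
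$z$ have any distribution on $[2,m-3]$. Suppose that the residue of $z+t$ is
flat to within $\Delta$, with any plateau, for all offsets $t\in[0,1]$ and all
mismatch patterns of size at most $\varepsilon>0$. Then
$\Delta\ge\varepsilon/(32m^3)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{i.} The preimage of $[0,1/4]$ consists of two intervals of length
$1/(8\gamma)$, both in the window. Stationarity gives
$\kappa/(4\gamma)-\kappa/4\le3\Delta$.

\textit{ii.} The increasing map $H$ sends $[-1/4,1/4]$ onto itself, so
$|\kappa-\kappa'|\le4\Delta$. It sends $[-1/4,0]$ onto $[-1/4,r/16]$, so
$|\kappa/4-\kappa'(1/4+r/16)|\le2\Delta$. Hence $\kappa'r/16\le3\Delta$.

\textit{iii.} Let $F$ be the distribution function of $z$, and put
$G(x)=F(x+\frac14)-2F(x)+F(x-\frac14)$. Comparing $(0,1/4]$ with $(-1/4,0]$
through Lemma~\ref{lem:track} gives $|\sum_jG(S_j-t)|\le2\Delta$. Apply this
to ideal elements, and then to $d_j=\varepsilon$, $d_{j+1}=-\varepsilon$,
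which moves level $j$ alone. As $j$ and $t$ vary, we get
$|G(x+\varepsilon)-G(x)|\le4\Delta$ on $[0,m-1]$. Since $G=0$ on $[0,1]$, it
follows that $|G|\le4\Delta m/\varepsilon$ on $[0,m-1]$. With $n=4(m-3)$,
\[
1=F(n/4)=\sum_{i=1}^{n-1}(n-i)\,G(i/4)\le32m^3\Delta/\varepsilon .\qedhere
\]
\end{proof}

In part \textit{ii}, $H(x)$ is also the state of the perturbed loop
$H\circ M\circ H^{-1}$. No choice of map therefore avoids first-order
sensitivity, even with an ideal readout. Part \textit{iii} shows that no
source or filter can replace the shuffler, which lowers the element count
from at least $(\varepsilon/32\Delta)^{1/3}$ to $O(\log(1/\Delta))$.

The gain in speed follows from part \textit{i}. A loop that settles from
reset for a time $t_s$ with time constant $\tau$ has
$\gamma=1-e^{-t_s/\tau}$. Read directly, it needs
$t_s\ge\tau\ln(\kappa/12\Delta)$, which is about $11\tau$ for $\kappa\approx1$
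and $\Delta=10^{-6}$. Within the present system, $t_s=1.9\tau$ gives
$\gamma>0.85$ and suffices for every $\Delta$. The matching required of the
mirrors is likewise independent of $\Delta$.

These conclusions have limits. The two edges of the distribution keep a width
$5\varepsilon+2\xi$, and on them only the absence of overshoot is proved.
Where sharp edges are needed, discarding the samples outside the window, a
fraction $O(\varepsilon+\xi+\Delta)$, leaves a distribution that is uniform
to within $O(\Delta)$. The constants $C$ and $c$ depend on the loop and have
not been evaluated, so the advantage is established as a scaling law rather
than for a particular small $m$. Correlations between samples have not been
studied. No transistor-level design has been simulated, and no clock
frequency is claimed.

\begin{thebibliography}{99}\small
\bibitem{ttm} S. Callegari, G. Setti, P. J. Langlois, ``A CMOS tailed tent map
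for the generation of uniformly distributed chaotic sequences,''
\emph{Proc. ISCAS'97}, vol.~2, pp.~781--784, 1997.
\bibitem{sh} S. Callegari, R. Rovatti, ``Sample and hold errors in the
implementation of chaotic maps,'' \emph{Proc. NOLTA'98}, vol.~1,
pp.~199--202, 1998.
\bibitem{src} S. Callegari, R. Rovatti, G. Setti, ``A tailed tent map chaotic
circuit exploiting \SSI\ memory elements,'' \emph{Proc. ECCTD'99}, vol.~1,
pp.~193--196, 1999; arXiv:1506.08327.
\bibitem{adc} S. Callegari, R. Rovatti, G. Setti, ``Embeddable ADC-based true
random number generator for cryptographic applications exploiting nonlinear
signal processing and chaos,'' \emph{IEEE Trans. Signal Process.}, vol.~53,
pp.~793--805, 2005.
\bibitem{fast} F. Pareschi, G. Setti, R. Rovatti, ``Implementation and testing
of high-speed CMOS true random number generators based on chaotic systems,''
\emph{IEEE Trans. Circuits Syst. I}, vol.~57, pp.~3124--3137, 2010.
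\bibitem{zigzag} H. Nejati, A. Beirami, W. H. Ali, ``Discrete-time chaotic-map
truly random number generators: design, implementation, and variability
analysis of the zigzag map,'' arXiv:1206.1039, 2012.
\bibitem{tune} T. Addabbo, M. Alioto, A. Fort, S. Rocchi, V. Vignoli, ``A
feedback strategy to improve the entropy of a chaos-based random bit
generator,'' \emph{IEEE Trans. Circuits Syst. I}, vol.~53, pp.~326--337, 2006.
\bibitem{deng} L.-Y. Deng, E. O. George, ``Generation of uniform variates from
several nearly uniformly distributed variables,'' \emph{Commun. Statist.
Simul. Comput.}, vol.~19, pp.~145--154, 1990.
\bibitem{cauw} G. Cauwenberghs, ``Delta-sigma cellular automata for analog
VLSI random vector generation,'' \emph{IEEE Trans. Circuits Syst. II},
vol.~46, pp.~240--250, 1999.
\bibitem{sripad} A. B. Sripad, D. L. Snyder, ``A necessary and sufficient
condition for quantization errors to be uniform and white,'' \emph{IEEE
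Trans. Acoust. Speech Signal Process.}, vol.~25, pp.~442--448, 1977.
\bibitem{beck} C. Beck, G. Roepstorff, ``From dynamical systems to the
Langevin equation,'' \emph{Physica A}, vol.~145, pp.~1--14, 1987.
\bibitem{carley} L. R. Carley, ``A noise-shaping coder topology for 15+ bit
converters,'' \emph{IEEE J. Solid-State Circuits}, vol.~24, pp.~267--273, 1989.
\bibitem{galton} I. Galton, ``Why dynamic-element-matching DACs work,''
\emph{IEEE Trans. Circuits Syst. II}, vol.~57, pp.~69--74, 2010.
\bibitem{ly} A. Lasota, J. A. Yorke, ``On the existence of invariant measures
for piecewise monotonic transformations,'' \emph{Trans. Amer. Math. Soc.},
vol.~186, pp.~481--488, 1973.
\bibitem{liv} C. Liverani, ``Decay of correlations for piecewise expanding
maps,'' \emph{J. Stat. Phys.}, vol.~78, pp.~1111--1129, 1995.
\bibitem{re} J. Rousseau-Egele, ``Un th\'eor\`eme de la limite locale pour une
classe de transformations dilatantes et monotones par morceaux,''
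\emph{Ann. Probab.}, vol.~11, pp.~772--788, 1983.
\bibitem{hen} H. Hennion, ``Sur un th\'eor\`eme spectral et son application
aux noyaux lipchitziens,'' \emph{Proc. Amer. Math. Soc.}, vol.~118,
pp.~627--634, 1993.
\bibitem{sch} I. J. Schoenberg, ``Contributions to the problem of
approximation of equidistant data by analytic functions,'' \emph{Quart. Appl.
Math.}, vol.~4, pp.~45--99, 1946.
\bibitem{hoef} W. Hoeffding, ``Probability inequalities for sums of bounded
random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, pp.~13--30, 1963.
\bibitem{daub} I. Daubechies, ``Orthonormal bases of compactly supported
wavelets,'' \emph{Commun. Pure Appl. Math.}, vol.~41, pp.~909--996, 1988.
\end{thebibliography}

\end{document}
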